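# Irreducible Components for the Central Degeneration of Mirković–Vilonen Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limits of Mirković–Vilonen cycles under the central degeneration, for an arbitrary reductive group. For $SL_n$, Zhou asserted that each extremal torus fixed point lies on a unique component of the limit. We show that this uniqueness holds for all MV cycles exactly when every simple factor has type $A_1$, $A_2$, $A_3$ or $B_2$. For $SL_n$ with $n\ge5$, there can be $n-3$ components through one extremal point, with binomial multiplicities. We extend the rest of Zhou's theorem to all types and strengthen it. We also list all components for every MV cycle of $SL_3$, and exhibit MV cycles of $SL_n$ whose limits have at least $2^{n^2/4-o(n^2)}$ components.

## 1 Introduction

A flat degeneration can break a complicated variety into simpler pieces, and a torus action lets us record those pieces as polytopes. This paper asks which pieces occur in a degeneration from geometric representation theory.

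Under the geometric Satake equivalence, the MV cycles in the affine Grassmannian $Gr$ of a reductive group $G$ give bases for representations of the dual group [MV]. Anderson [A] introduced their moment polytopes, and Kamnitzer [K] classified them. Gaitsgory [G] constructed central sheaves from a family that degenerates $Gr\times G/B$ to the affine flag variety $Fl$. In this family, every MV cycle $Z$ has a limit $\tilde Z\subset Fl$.

For closures of $G(\mathcal O)$-orbits, Zhu [Zh] determined the limit. Zhou [Z] treated all MV cycles of $SL_2$, stated a theorem for $SL_n$, and asked about other types. Since then, Haines and Richarz [HR] have studied attracting sets in such families. Feigin [F] has described the limits of positroid varieties, which include the minuscule MV cycles of type A. For general MV cycles, we know of no result beyond [Z].

### 1.1 Main results and future projects

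Let $G$ be a connected complex reductive group. Let $Z$ be an MV cycle whose polytope $P$ has vertices $\mu_w$, $w\in W$. The *extremal points* of $\tilde Z$ are the fixed points $t^{\mu_w}\in Fl$.

For $G=SL_n$, Theorem 1.4 of [Z] gives two conditions on the polytope of each component of $\tilde Z$. It also asserts that each extremal point lies on a unique component, and it names the neighboring vertices of that component. The uniqueness argument uses the degeneration of a whole semi-infinite orbit, which does not control the subvarieties of that orbit. Our first theorem gives the exact range in which uniqueness holds.

**Theorem 1.1.** *The following are equivalent.*

1. *For every MV cycle $Z$, each extremal point lies on a unique irreducible component of $\tilde Z$.*
2. *For every $Z$ and $w$, the point $t^{\mu_w}$ has a neighborhood in the total space of the degeneration that is isomorphic, over $\mathbb A^1$, to $(Z\cap S_w^{\mu_w})\times\mathbb A^1$.*
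3. *Every simple factor of $G$ has type $A_1$, $A_2$, $A_3$ or $B_2$.*

*For $SL_n$ with $n\geq5$, there is an MV cycle whose limit has exactly $n-3$ components through $t^{\mu_{w_0}}$. Their multiplicities are $\binom{n-4}{j}$, $0\le j\le n-4$.*

The next theorem holds in all types. Part (a) contains properties (1) and (2) of Zhou's theorem. Part (b) gives her property (3) whenever the component is unique. We write $x_w(C)\in X_*(T)\rtimes W$ for the vertices of a component $C$.

**Theorem 1.2.** *Let $Z$ be any MV cycle.*

*(a) The polytope of every component $C$ of $\tilde Z$ is pseudo-Weyl. Adjacent vertices are joined by a $\mathbb P^1$ invariant under the extended torus, and at least $\dim Z$ such curves in $C$ pass through each vertex. Distinct vertices have distinct images in $W$. In particular, $C$ contains at most one extremal point, so $\tilde Z$ has at least as many components as $P$ has vertices.*

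*(b) For each $w$, some component has $x_w=t^{\mu_w}$ and, for every $i$ with $\mu_{ws_i}\ne\mu_w$,*
$$x_{ws_i}=\begin{cases}t^{\mu_{ws_i}}s_\beta&\text{if }\beta=w\alpha_i>0,\\ t^{\mu_{ws_i}+\beta^\vee}s_\beta&\text{if }\beta=w\alpha_i<0.\end{cases}$$

*(c) Exactly one component $C(Z)$ projects onto $Z$. Its vertices are $x_w=t^{\mu_w}w\,\delta_w^{-1}$. Here a reduced word for $w$ traces a path in $P$ from $\mu_e$ to $\mu_w$, and $\delta_w$ is the Demazure product of the letters whose edges have length zero.*

*(d) The components that project onto divisors of $Z$ correspond bijectively to the components $Z'$ of $Z\setminus S_e^{\mu_e}$. Each $Z'$ is an MV cycle with highest vertex $\mu_e-\alpha_i^\vee$ for some $i$. The corresponding component is the union of the lines of type $i$ that meet $C(Z')$. Its polytope is the convex hull of the points $x_w(C(Z'))$ and $x_w(C(Z'))s_i$.*

We then extend the complete description for $SL_2$ in [Z, Theorem 1.3].

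**Theorem 1.3.** *The limit of every MV cycle of $SL_3$ is generically reduced and has $1$, $2$, $3$, $5$, $6$ or $8$ components. Section 6.1 lists the components and their polytopes.*

**Theorem 1.4.** *Let $G$ be arbitrary and fix a reduced word for $w_0$. There is a constant $R$ with the following property. Suppose the Lusztig datum of $Z$, read from the lowest vertex, satisfies $a_1\ge1$ and $a_k\ge Ra_{k-1}$. Then the components of $\tilde Z$ whose image in $Gr$ contains $t^{\mu_{w_0}}$ are in bijection with the reduced subwords of the word.*

Subwords are counted as sets of positions. For the staircase word of $S_n$, the reduced subwords are the reduced pipe dreams, so there are $\sum_w\mathfrak S_w(1,\dots,1)$ of them. By [S, §5], this is at least $2^{n^2/4-o(n^2)}$, whereas $P$ has at most $n!$ vertices.

We do not obtain a complete list of components for every MV cycle of every group. By Theorem 1.2(d), such a list would include a description of the divisors $Z'$ of every MV cycle. It would also be interesting to know whether, for fixed $G$, the number of components through an extremal point is bounded.

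### 1.2 Organization

Section 2 fixes conventions, and Section 3 constructs charts at the extremal points. Section 4 proves Theorem 1.2. Section 5 proves Theorem 1.1 and works out a six-dimensional counterexample for $SL_5$. Section 6 proves Theorems 1.3 and 1.4.

## 2 Semi-infinite orbits, MV cycles, and the central family

### 2.1 Semi-infinite orbits

Fix $T\subset B$, let $N=N^+$ and $N^-$ be the opposite maximal unipotent subgroups, and put $N_w=wNw^{-1}$. Write $c_{ij}=-\langle\alpha_i,\alpha_j^\vee\rangle$ for $i\neq j$. Let $\mathcal K=\mathbb C((t))$, $\mathcal O=\mathbb C[[t]]$ and $u=t^{-1}$. **On $\mathcal K$, we write $\deg=-\operatorname{val}$.**

Let $I\subset G(\mathcal O)$ be the preimage of $B$. Then $Gr=G(\mathcal K)/G(\mathcal O)$, with base point $L_0$, and $Fl=G(\mathcal K)/I$. We denote the $N_w(\mathcal K)$-orbits by $S_w^\mu\subset Gr$ and $\Sigma_w^x\subset Fl$. A *line of type $i$* is a fiber of the $\mathbb P^1$-fibration of $Fl$ attached to $s_i$.

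Choose $p\in X_*(T)\otimes\mathbb Q$ with $-1<\langle\alpha,p\rangle<0$ for all $\alpha>0$. The fixed point $x=t^\mu v$ has moment image $xp=\mu+vp$. The polytope of a closed $T$-stable variety is the convex hull of the images of its fixed points.

For $\gamma=w\omega$ with $\omega$ dominant, let $\xi_\gamma$ be an extremal weight vector of weight $\gamma$. Adapting the functions of [K, §2], put
$$h_\gamma(g)=\max_\eta\big(\deg (g^{-1}\xi_\gamma)_\eta+\langle\eta,p\rangle\big),$$
where the subscript denotes a weight component. This function descends to $Fl$, has closed sublevel sets, and equals $\langle\gamma,xp\rangle$ on $\Sigma_w^x$. With $p$ replaced by $0$, the same holds on $Gr$.

Let $C\subset Fl$ be closed, irreducible and $T$-stable. Define $x_w(C)$ by requiring $C\cap\Sigma_w^{x_w}$ to be dense in $C$. This point is a limit under a cocharacter, so it lies in $C$. By semicontinuity, $x_wp$ maximizes on the polytope every $\gamma$ in the chamber $w$. Hence the polytope has vertices $x_wp$ and its normal fan coarsens the Weyl fan; that is, it is *pseudo-Weyl*. The vertices $\mu_w$ of a variety in $Gr$ are defined in the same way.

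**Lemma 2.1.** *Let $\beta=w\alpha_i$ and $y=n'x_\beta(f)\,x$, where $n'\in(N_w\cap N_{ws_i})(\mathcal K)$. If $x_\beta(f)$ fixes $x$, then $y\in\Sigma_{ws_i}^x$. Otherwise $y\in\Sigma_{ws_i}^{x'}$ with $x'=t^{-(\deg f)\beta^\vee}s_\beta x$, and an invariant $\mathbb P^1$ joins $x$ to $x'$.*

*Proof.* Use
$$\begin{pmatrix}1&f\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\f^{-1}&1\end{pmatrix}\begin{pmatrix}0&f\\-f^{-1}&0\end{pmatrix}\begin{pmatrix}1&0\\f^{-1}&1\end{pmatrix}.$$
If the left side moves $x$, then the last factor fixes $x$. The curve is the closure of $x_\beta(\mathbb Cu^{\deg f})x$. ∎

### 2.2 MV cycles

An MV cycle is the closure of a component of $S_e^\lambda\cap S_{w_0}^\mu$. Up to translation, these are the cycles of [MV] and [Z]; see [A]. They are stable under $T(\mathcal O)$ and loop rotation. We use two known facts.

**(MV1)** [MV] We have $\overline{S_e^\lambda}=\bigcup_{\nu\le\lambda}S_e^\nu$. A closed irreducible $T$-stable $Z\subset Gr$ satisfies $\dim Z\le\operatorname{ht}(\mu_e-\mu_{w_0})$, with equality exactly for MV cycles.

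**(MV2)** [K, §4] Fix a reduced word for $w_0$, with prefixes $v_k$. Choose coweights $\mu_k$ such that $\mu_{k-1}-\mu_k$ is a nonnegative integer multiple of $v_{k-1}\alpha_{i_k}^\vee$. These integers form the *Lusztig datum*. Then $\bigcap_kS_{v_k}^{\mu_k}$ is irreducible and its closure is an MV cycle. Every MV cycle arises in this way.

The exclusion of $G_2$ in [K] concerns only the tropical Plücker relations, which we do not use.

### 2.3 Central degeneration

Put $I_\epsilon=\{g\in G[t]:g(\epsilon)\in B\}$. The global affine flag variety has fiber $G[t,t^{-1}]/I_\epsilon$ over $\epsilon\in\mathbb A^1$. It is a $G/B$-bundle over $Gr\times\mathbb A^1$. For $\epsilon\ne0$ it has the section $\sigma_\epsilon(L)=gI_\epsilon$, where $g$ represents $L$ and $g(\epsilon)\in B$.

Any local lift $L\mapsto g_L\in G[t,t^{-1}]$ trivializes the bundle. In that trivialization,
$$\sigma_\epsilon(L)=g_L(\epsilon)^{-1}B.\tag{2.1}$$

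Let $\mathcal Z$ be the closure of $\sigma(Z\times\mathbb G_m)$, and let $\tilde Z$ be its scheme-theoretic fiber at $0$. By flatness, $\tilde Z$ has pure dimension $\dim Z$ and polytope $P+p$ [Z, §3]. It is stable under the extended torus.

The construction commutes with translation by $t^\nu$. We may therefore assume that $G$ is semisimple and simply connected. By (MV1), an MV cycle of a standard Levi subgroup is also one of $G$. It has the same family $\mathcal Z$ for both groups.

## 3 Charts at the extremal points

### 3.1 A product decomposition

Fix $w$ and translate so that $\mu_w=0$. Put $Z_w=Z\cap S_w^0$ and $N_w^\pm=N_w\cap N^\pm$. We identify $S_w^0$ with the elements of $N_w[u]$ that equal $1$ at $u=0$.

Over $Z_w$, the section (2.1) takes values in the locally closed orbit $N_wB/B\cong N_w^-$. Requiring the flag to lie in this orbit therefore defines an open subset $\mathcal Z_w\subset\mathcal Z$. Multiplying the two coordinates identifies $\mathcal Z_w$ with the closure, in $N_w[u]\times\mathbb A^1$, of
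$$\{(n,\epsilon):\ \epsilon\neq0,\ \ nL_0\in Z,\ \ n|_{u=0}\in N_w^-,\ \ n|_{t=\epsilon}\in N_w^+\}.\tag{3.1}$$
Its special fiber is $\tilde Z\cap\Sigma_w^e$, which a cocharacter contracts to $e$. So the components of this fiber correspond to the components of $\tilde Z$ through the extremal point. These are exactly the components with $x_w=t^{\mu_w}$.

Choose a reduced word for $w_0$ that has $w$ as a prefix. Let $Z^-$ be the MV cycle that has the same vertices as $Z$ along the path from $e$ to $w$, and Lusztig datum zero from $w$ to $w_0$. The next result is a version in families of a factorization of MV cycles; compare Baumann [B, §4].

**Proposition 3.1.** *There is an irreducible variety $Y$ with $\mathcal Z_w\cong\mathcal Z^-_w\times Y$ over $\mathbb A^1$. Moreover $\mathcal Z^-_w=\mathcal Z^-_{w_0}$ is the closure of*
$$\{(n,\epsilon)\in N_w^-[u]\times\mathbb G_m:\ nL_0\in Z^-,\ n|_{t=\epsilon}=1\}.\tag{3.2}$$

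*Proof.* Define $\pi^\pm:N_w\to N_w^\pm$ by $n\in N_w^\mp\pi^\pm(n)$. Unique factorization in $N_w^+N_w^-$ shows that $(\pi^-,\pi^+)$ is an isomorphism of varieties.

For a prefix $v$ up to $w$, we have $N_v\supset N_w^+$. So the $N_v(\mathcal K)$-orbit of $nL_0$ depends only on $\pi^-(n)$. For a prefix from $w$ onward, it depends only on $\pi^+(n)$.

In (3.1), replace $Z$ by the dense subset given by (MV2). All the conditions now separate, since the last two read $\pi^+(n)|_{u=0}=1$ and $\pi^-(n)|_{t=\epsilon}=1$. The second factor does not involve $\epsilon$. For $Z^-$, the first factor is unchanged and the second is a point. Taking closures gives the product.

The last claim follows from (3.1) and $S_w^0\cap S_{w_0}^0=N_w^-(\mathcal K)L_0$. ∎

### 3.2 Bott–Samelson coordinates

Let $(i_1,\dots,i_\ell)$ be a reduced word with prefixes $v_k$. Put $v=v_\ell$ and $w=v^{-1}$. Lift $s_i$ to $\dot s_i$ using $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and set
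$$g_k(y)=x_{i_1}(y_1)\dot s_{i_1}\cdots x_{i_k}(y_k)\dot s_{i_k},\qquad z(y)=g_\ell(y)\dot v^{-1},\qquad n(y)=\dot v^{-1}z(y)^{-1}\dot v.$$
Then $y\mapsto n(y)$ is an isomorphism $\mathbb A^\ell\to N_w^-$ that takes $0$ to $1$.

Let $\Delta_j(g)$ be the coefficient of $\xi_{\omega_j}$ in $g\xi_{\omega_j}$, and put $D_k=\Delta_{i_k}(g_k)$. Let $k(j)$ be the last position before $k$ that carries the letter $j$, or $0$ if there is none. Put $k^-=k(i_k)$ and $D_0=1$. Then $\Delta_j(g_{k-1})=D_{k(j)}$, and
$$D_k=D_{k^-}\,y_k+(\text{a polynomial in }y_1,\dots,y_{k-1}).\tag{3.3}$$

Given integers $a_k\ge0$, put
$$\nu_k=-\sum_{l\le k}a_lv_{l-1}\alpha_{i_l}^\vee,\qquad M_k=\langle v_k\omega_{i_k},\nu_k\rangle,\qquad M_0=0.$$
Then $\langle v_{k-1}\omega_j,\nu_{k-1}\rangle=M_{k(j)}$. The identity $\omega_i+s_i\omega_i=\sum_{j\ne i}c_{ij}\omega_j$ gives
$$a_k=M_k+M_{k^-}-\sum_{j\ne i_k}c_{i_kj}M_{k(j)}.\tag{3.4}$$

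By (MV2), there is an MV cycle $Z(a)$ with $\mu_{w_0}=\mu_w=0$ and $\mu_{wv_k}=w\nu_k$. Put
$$X=\{y\in\mathcal K^\ell:n(y)L_0\in Z(a)\}.$$
We give bounded subsets of $\mathcal K^\ell$ the Zariski topology defined by polynomials in the coefficients. Then $X\cong Z(a)_w\times N_w^-(\mathcal O)$ is closed and irreducible.

The following lemma is a form of the parametrizations in [BZ] and [K, §4].

**Lemma 3.2.** *The set $\Omega=\{y:\deg D_k(y)=M_k\text{ for all }k\}$ is a dense open subset of $X$. For $y\in\Omega$,*
$$z(y)^{-1}\in N_{v_k}(\mathcal K)\,t^{\nu_k}T(\mathcal O)\,\dot v_k\,\kappa_k^{-1},\qquad \kappa_k=x_{-i_1}(q_1)\cdots x_{-i_k}(q_k),\tag{3.5}$$
*where $\operatorname{val}q_l=a_l$. All such tuples $(q_l)$ occur.*

*Proof.* Suppose inductively that $g_{k-1}=\kappa_{k-1}\tau n$ with $\tau\in T(\mathcal K)$ and $n\in N(\mathcal K)$. Then $\omega_j(\tau)=D_{k(j)}$. With $i=i_k$, we have
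$$nx_i(y_k)\dot s_i\in x_i(y')\dot s_iN(\mathcal K),$$
where $y'-y_k$ depends only on the earlier variables. Thus $D_k=\omega_i(\tau)y'$.

Since $x_i(y')\dot s_i\in x_{-i}(1/y')B(\mathcal K)$, the induction continues with $q_k=1/(\alpha_i(\tau)y')$. By (3.4), $\operatorname{val}q_k=a_k$ exactly when $\deg D_k=M_k$. As $z\dot v_k\in g_kN(\mathcal K)$, formula (3.5) follows.

By (3.5) and (MV2), $\Omega\subset X$. On $X$ we have $\deg D_k\le h_{wv_k\omega_{i_k}}(n(y)L_0)\le M_k$. So $\Omega$ is open in $X$, and it is nonempty. ∎

## 4 Moment polytopes of the components

In this section we prove Theorem 1.2.

**(a)** The polytope is pseudo-Weyl by Section 2.1. Adjacent vertices have the form $x_w,x_{ws_i}$, so Lemma 2.1 joins them by an invariant curve. If only finitely many invariant curves pass through an isolated fixed point, their number is at least the local dimension [Br, §1.4]. This gives the bound $\dim Z$.

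Suppose $x_w\ne x_{w'}$, and choose a reduced word for $w^{-1}w'$. Let $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. By Lemma 2.1, the image of $x_wx_{w'}^{-1}$ in $W$ is conjugate to a nonempty product $s_{\beta_{k_1}}\cdots s_{\beta_{k_r}}$ with $k_1<\dots<k_r$. Multiplying $w^{-1}w'$ on the left by this product deletes $r$ letters from the word. So the product is not the identity.

Finally, if $C$ contains $t^{\mu_w}$, then $x_w=t^{\mu_w}$ by Section 3.1. All translations have the same image in $W$, so $C$ contains at most one extremal point.

**(b)** Assume $\mu_w=0$. For $\beta=w\alpha_i$, let $n\mapsto n_\beta$ be the corresponding additive character of $N_w$, and write $\mu_{ws_i}=-m_i\beta^\vee$. On $Z_w$ we have $\deg n_\beta\le m_i$, with generic equality when $m_i>0$.

If $\beta<0$, then (3.1) forces $n_\beta$ to be divisible by $1-\epsilon u$. In that case $\deg n_\beta\le m_i-1$ on the special fiber. By Lemma 2.1 and semicontinuity, it suffices to find one point of $\tilde Z\cap\Sigma_w^e$ that attains all these bounds.

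Let $\eta$ be the coweight of the adjoint group with $\langle w\alpha_i,\eta\rangle=1$ if $w\alpha_i<0$, and $0$ otherwise. It is nonnegative on the roots of $N_w$ and positive on those of $N_w^-$. For generic $n\in Z_w$, put
$$g_\epsilon=\operatorname{Ad}\big((t-\epsilon)^\eta\big)\,n.$$
This is polynomial in $\epsilon$, and $g_\epsilon(\epsilon)\in B$. For $\epsilon\ne0$, stability under $T(\mathcal O)$ gives $g_\epsilon L_0\in Z$. Hence $g_0I\in\tilde Z$, and this point attains the bounds.

**(c)** Assume $\mu_e=0$. Over $Z_e$ the section $nL_0\mapsto nI_\epsilon$ extends to $\epsilon=0$. So exactly one component $C(Z)$ has image meeting $Z_e$. It is the closure of $\{nI:n\in N(\mathcal K),\ nL_0\in Z\}$.

Extend the word for $w$ to a word for $w_0$, so that $w=v_k$. Then $Z=\dot w_0Z(a)$, where $a$ is the Lusztig datum of $Z$ read from the highest vertex. By Lemma 3.2, the points $z(y)^{-1}I$ with $y\in\Omega$ are dense in $C(Z)$.

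Modulo $t$, only the factors of $\kappa_k$ with $a_l=0$ survive, and their parameters are arbitrary nonzero numbers. Generically, therefore, $\kappa_k^{-1}\in B\delta_w^{-1}I$. Formula (3.5) now gives $x_w=t^{\mu_w}w\delta_w^{-1}$.

**(d)** Put $\lambda=\mu_e$. The open set $Z\cap S_e^\lambda$ is affine, so every component $Z'$ of its complement has codimension one. By (MV1), $Z'$ is an MV cycle with highest vertex $\lambda-\alpha_i^\vee$ for some $i$.

Near a general point $L$ of $Z'$, the section (2.1) has the Plücker coordinates
$$\zeta_j(L,\epsilon)=\big(t^{\langle\omega_j,\lambda\rangle}g_L^{-1}\xi_{\omega_j}\big)\big|_{t=\epsilon},$$
which are regular at $\epsilon=0$. For $j\ne i$, the vector $\zeta_j(L,0)$ is nonzero and agrees with the corresponding coordinate for $Z'$. So the fiber of $\tilde Z$ over $L$ lies in the line of type $i$ through the point of $C(Z')$ over $L$.

Suppose this fiber were finite. Then $\mathcal Z\to Z\times\mathbb A^1$ would be finite over a neighborhood of $(L,0)$. The section $\zeta_i$ of the tautological line bundle on $\mathcal Z$ would have a nonempty zero locus of codimension at least two there. This is impossible, so the fiber is the whole line.

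The union of these lines has dimension $\dim Z$, so its closure is the unique component over $Z'$. The lines meeting $\Sigma_w^x$ fill $\Sigma_w^x\cup\Sigma_w^{xs_i}$, which gives the polytope. ∎

## 5 Degenerations near the extremal points

In Theorem 1.1, condition (2) clearly implies (1). We prove that (3) implies (2) in Section 5.1, and that (1) implies (3) in Section 5.2.

### 5.1 The $SL_4$ and $Sp_4$ cases

**Lemma 5.1.** *Let $Z=Z(a)$, and choose any isomorphism of varieties $N_w^-\cong\mathbb C^\ell$ taking $1$ to $0$. Suppose that, in these coordinates, $X$ is stable under scalar multiplication by $\mathcal O^\times$. Then $\mathcal Z_w\cong Z_w\times\mathbb A^1$.*

*Proof.* A vector in $\mathbb C[u]^\ell$ vanishes at $t=\epsilon\neq0$ exactly when it equals $(t-\epsilon)q$ with $q\in u\mathbb C[u]^\ell$. Since $t-\epsilon\in\mathcal O^\times$, this vector lies in $X$ exactly when $q\in Z_w$. Thus the closed embedding $(q,\epsilon)\mapsto((t-\epsilon)q,\epsilon)$ identifies $Z_w\times\mathbb A^1$ with the closure of (3.2). ∎

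MV cycles of a product group are products, and $A_1$ and $A_2$ are Levi subdiagrams of $A_3$. So it remains to treat $SL_4$ and $Sp_4$. By Proposition 3.1, we may take $w=w_0$ and $Z=Z(a)$, for a reduced word of our choice.

By (3.3), every function $\varphi$ of $z\in N$ is a Laurent polynomial in the $D_k$. Let $|\varphi|$ be its weighted degree, where $D_k$ has weight $M_k$. By Lemma 3.2, $|\varphi|$ is the maximum of $\deg\varphi$ on $X$. Given coordinates on $N$ centered at $1$, call $\varphi$ *balanced* if each of its homogeneous components $\varphi'$ satisfies $|\varphi'|\le|\varphi|$.

Suppose that all entries of the vectors $z\dot w_0\xi_{\omega_j}$ are balanced. These entries compute the functions $h_{\omega_j}$. Hence the irreducible set $\mathcal O^\times X$ maps into $\overline{S_e^{\mu_e}}\cap S_{w_0}^0$. Its image contains $Z_{w_0}$, so it equals $Z_{w_0}$ by (MV1). Thus Lemma 5.1 applies.

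We will find such coordinates in a finite list. For fixed coordinates, balancedness is a closed condition on $(M_k)\in\mathbb R^\ell$. It is therefore enough to treat real weights $M_k$ that are linearly independent over $\mathbb Q$. We use two rules:

- If $\varphi$ and $\psi$ are subtraction-free expressions in the $D_k$, after fixed sign changes of the $D_k$, then $|\varphi+\psi|=\max(|\varphi|,|\psi|)$.
- A linear combination of balanced functions is balanced if its degree is the largest of their degrees.

**The group $SL_4$.** Write
$$z=\begin{pmatrix}1&a&d&f\\&1&b&e\\&&1&c\\&&&1\end{pmatrix},\qquad
\begin{aligned}d'&=ab-d,& e'&=bc-e,& \Delta&=de-bf,\\ g&=cd-f,& g'&=ae-f,& h&=abc-ae-cd+f.\end{aligned}$$
The nonconstant entries to be balanced are among these twelve functions.

For the word $(1,2,1,3,2,1)$, the $D_k$ are $a,d',d,h,\Delta,f$, up to sign. The other six functions are subtraction-free in them, because
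$$ab=d+d',\qquad de=\Delta+bf,\qquad d'e'=\Delta+bh,$$
$$bc=e+e',\qquad bg=\Delta+de',\qquad bg'=\Delta+d'e.$$
Independence of the weights gives $|d|\ne|d'|$. With the second and third relations, it also gives $|e|\ne|e'|$.

The map $z\mapsto z^{-1}$, followed by conjugation by $\operatorname{diag}(1,-1,1,-1)$, exchanges $d,e,f,g$ with $d',e',h,g'$ and fixes the other four functions. So we may assume $|d|<|d'|=|ab|$.

*Case 1: $|e|<|e'|=|bc|$.* Use the coordinates $a,b,c,d,e,f$. Then $\Delta$ is homogeneous. We have
$$|f|\le|de/b|<\min(|ae|,|cd|),\qquad \max(|ae|,|cd|)<|abc|.$$
So the first monomial strictly dominates in the definition of each of $d',e',g,g',h$. All twelve functions are balanced.

*Case 2: $|e'|<|e|=|bc|$.* Let $\varphi$ be one of $f,g,h$ of least degree, choosing $g$ if possible. Use the coordinates $a,b,c,d,e',\varphi$. The functions $d'$ and $e$ are balanced.

Since $f+g=cd$ and $g+h=ae'$, each of $f,g,h$ is $\pm\varphi$ plus a quadratic form. By the choice of $\varphi$, all three are balanced. In $g'=abc-ae'-f$, the first term strictly dominates, because $|f|\le|cd|<|abc|$.

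It remains to treat $\Delta=bg-de'$. It is homogeneous if $\varphi=g$. Otherwise $|g|$ equals $|cd|$ or $|ae'|$. In both cases $|bg|>|de'|$, so $\Delta$ is balanced.

**The group $Sp_4$.** Let $\alpha_1$ be short. On the dense set $z=x_1(p)x_2(q)x_1(r)x_2(s)$, put
$$a=p+r,\quad b=q+s,\quad c=pq+as,\quad c'=qr,$$
$$d=p^2q+a^2s,\quad d'=qr^2,\quad f=pqr,\quad g=qr^2s.$$
Up to scalars, the entries to be balanced are $1,a,c',f$ and $1,b,c,d,g$. For the word $(1,2,1,2)$, the $D_k$ are $a,d',f,g$, up to sign. We have
$$ac'=f+d',\qquad bd'=g+c'^2,\qquad cd'=ag+c'f,$$
$$bd=g+c^2,\qquad ab=c+c',\qquad ac=f+d.$$
The first four relations show that all eight functions are subtraction-free. The third shows that $|c|\ne|c'|$.

The anti-automorphism of $N$ that fixes the simple root subgroups exchanges $c,d$ with $c',d'$ and fixes the other functions. So we may assume $|c'|<|c|=|ab|$.

Let $\varphi$ be one of $f,d'$ of least degree, choosing $d'$ if possible. Use the coordinates $a,b,c',\varphi$. As before, $c$, $f$ and $d'$ are balanced. In $d=a^2b-ac'-f$, the first term strictly dominates. Finally, $g=bd'-c'^2$ is homogeneous if $\varphi=d'$. Otherwise $|d'|=|ac'|$, so $|bd'|>|c'^2|$ and $g$ is balanced.

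This proves that (3) implies (2). ∎

### 5.2 The general case

Take a reduced word with $i_1=i_\ell=i$, in which the letter $i$ occurs nowhere else. Let $d_k$ count the occurrences of $i_k$ among the first $k$ letters, and put $m=\sum_{1<l<\ell}c_{i\,i_l}$. Assume that, for $1<k<\ell$,
$$D_k\text{ has total degree at most }d_k,\qquad b_k:=2d_k-1-\sum_{l<k,\ i_l\ne i_k}c_{i_ki_l}\ge0.\tag{5.1}$$

**Proposition 5.2.** *Let $1\le r\le m-2$ and $Z=Z(r,rb_2,\dots,rb_{\ell-1},0)$. Then $\tilde Z\cap\Sigma_w^e$ is the product of an affine space with the scheme*
$$\{(Q,Q')\in(\mathbb C[t]/t^r)^2:\ QQ'=0\}.$$
*It has $r+1$ components, of multiplicities $\binom rj$ for $0\le j\le r$.*

*Proof.* **Step 1: the last minor.** Let $\xi'=\dot s_i\xi_{\omega_i}$. The middle factors of $g_\ell$ lie in the group generated by the root subgroups $x_{\pm j}$ with $j\ne i$. This group fixes $\xi_{\omega_i}$, and $\xi'$ is a highest weight vector for it of weight $\sum_{j\neq i} c_{ij}\omega_j$. Therefore
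$$D_\ell=y_1y_\ell-F,\qquad F=\prod_{j\ne i}D_{\ell(j)}^{\,c_{ij}}\in\mathbb C[y_2,\dots,y_{\ell-1}].$$
By (3.3) and (5.1), $F$ has total degree exactly $m$. Let $F_m$ be its top homogeneous part.

**Step 2: equations for $X$.** By (3.4), $M_k=rd_k$ for $k<\ell$, and $M_\ell=r(m-1)$. Put $m_k=r$ for $k<\ell$, put $m_\ell=r(m-1)$, and let $Y_k=t^{m_k}y_k$.

Induction using (3.3) and (5.1) shows that $\deg y_k\le r$ on $\Omega$ for $k<\ell$. Then $y_\ell=(D_\ell+F)/y_1$ gives $\deg y_\ell\le m_\ell$. Given these bounds, the condition $\deg D_\ell\le M_\ell$ is equivalent to
$$Y_1Y_\ell\equiv F_m(Y_2,\dots,Y_{\ell-1})\pmod{t^r}.\tag{5.2}$$
Indeed, the lower homogeneous parts of $F$ acquire a factor $t^r$. Let $E$ be the set of $Y\in\mathcal O^\ell$ satisfying (5.2). On $E$ we have $\deg D_k\le M_k$ for all $k$. So $\Omega$ is an open subset of $E$.

Regard (5.2) as $r$ equations on $(\mathcal O/t^r)^\ell$. The locus where $Y_1$ is a unit is smooth and irreducible, of codimension $r$. Now suppose $Y_1$ has order $j$ with $1\le j\le r$. This imposes $j$ conditions on $Y_1$. Equation (5.2) then imposes at least one condition on the middle variables, and $r-j$ conditions on $Y_\ell$. So this locus has codimension greater than $r$.

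Thus (5.2) defines an irreducible, generically reduced complete intersection, which is therefore integral. The set $\Omega$ is dense in both $E$ and $X$, so $X=E$.

**Step 3: the limit.** In (3.2), each $Y_k$ is a polynomial in $t$ of ordinary degree at most $m_k$ that vanishes at $\epsilon$. Write $Y_k=(t-\epsilon)Q_k$. The map $(Q,\epsilon)\mapsto(Y,\epsilon)$ is a closed embedding, and $Q_k$ has $m_k\ge r$ coefficients. For $\epsilon\ne0$, equation (5.2) becomes
$$Q_1Q_\ell\equiv(t-\epsilon)^{m-2}F_m(Q_2,\dots,Q_{\ell-1})\pmod{t^r}.\tag{5.3}$$

Consider the scheme over $\mathbb A^1$ defined by these $r$ equations. By Step 2, it is integral of codimension $r$ over $\mathbb G_m$. Since $r\le m-2$, its fiber at $0$ is given by $Q_1Q_\ell\equiv0$. The components of this fiber are the linear spaces
$$\{t^j\mid Q_1,\ \ t^{r-j}\mid Q_\ell\},\qquad 0\le j\le r,$$
each of codimension $r$ in the fiber of the ambient space. So (5.3) is a complete intersection with no component inside its special fiber. It is therefore integral, and it equals $\mathcal Z_w$.

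**Step 4: multiplicities.** These were computed by Yuen [Y], and we include a short argument. Apply Weierstrass preparation at a general point of the $j$-th component. Up to smooth factors, the scheme becomes that of pairs of monic polynomials, of degrees $j$ and $r-j$, with product $t^r$. This is a fiber of the multiplication map, which is finite and flat of degree $\binom rj$. ∎

Every connected Dynkin diagram outside the list in Theorem 1.1 contains $A_4$, $B_3$, $C_3$, $D_4$ or $G_2$. By Section 2.3, it suffices to treat these. We use the following reduced words.

| Type | Word | $m$ |
|---|---|---|
| $G_2$, $\alpha_1$ long | $(1,2,1)$ | $3$ |
| $B_3$, $\alpha_3$ short | $(2,1,3,2)$ | $3$ |
| $C_3$, $\alpha_3$ long | $(3,2,1,2,3)$ | $4$ |
| $D_4$, central node $2$ | $(2,1,3,4,2)$ | $3$ |
| $A_{n-1}$, $n\ge5$ | $(2;\ 1;\ 3,\dots,n-1;\ 3,\dots,n-2;\ \dots;\ 3;\ 2)$ | $n-2$ |

We check (5.1). In the first four rows, $D_k=y_k$ and $b_k=0$ for $1<k<\ell$, with one exception. In type $C_3$, we have $D_4=y_2y_4-y_3$ and $b_4=1$.

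In the last row, each run $3,4,\dots$ gives a matrix whose nonconstant entries are linear and lie in a single row. By the Cauchy–Binet formula, a minor of a product of $d$ runs has total degree at most $d$. Also $b_k=d_k-1$ when $i_k=3$, and $b_k=0$ otherwise.

Thus Proposition 5.2 applies in every row, and (1) implies (3). Taking $r=n-4$ in the last row completes the proof of Theorem 1.1. ∎

### 5.3 Main example

The failure of uniqueness for $SL_5$ can also be checked directly. Consider the points $nL_0$ with
$$n^{-1}=\begin{pmatrix}1&&&&\\0&1&&&\\bu&cu+du^2&1&&\\0&eu&0&1&\\au&fu+egu^2&0&gu&1\end{pmatrix},\qquad ad=beg.$$
They form an irreducible variety of dimension $6$. For $j=1,2,3,4$, the maximal minors of the first $j$ columns have degrees at most $1,2,2,1$. These bounds sum to $6$. By (MV1), the closure $Z$ is an MV cycle with lowest vertex $0$.

Replace $u$ by $\epsilon u$ and let $\epsilon\to0$. The point of $Gr$ tends to $L_0$, while the flag (2.1) remains equal to $n^{-1}|_{u=1}B$. These flags form a six-dimensional family. So one component of $\tilde Z$ through the extremal point lies entirely over $L_0$.

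On the other hand, the entry $cu+du^2$ shows that $P$ has an edge from $0$ to $2\alpha_2^\vee$. By Theorem 1.2(b), some component through the extremal point contains $t^{\alpha_2^\vee}s_2$. This point does not lie over $L_0$, so there is a second component.

## 6 Lists of components

### 6.1 The $SL_3$ case

Let $M$ be a standard Levi subgroup. Write $Gr_M^\nu$ for the closure of $M(\mathcal O)t^\nu$, and $X^M_\eta\subset Fl_M$ for the Schubert variety of $t^\eta$. We omit $M$ when $M=G$. Zhu's theorem [Zh] states that the limit of $Gr_M^\nu$ is the reduced union of the $X_\eta^M$ with $\eta\in W_M\nu$. We write $*$ for the image of a twisted product $\tilde\times$ under convolution.

**Proposition 6.1.** *Let $Y$ be an $M(\mathcal O)$-stable MV cycle. Then $Z=Gr_M^\nu*Y$ is an MV cycle, and its polytope is the Minkowski sum of the two polytopes. The cycle of $\tilde Z$ is the sum, over $\eta\in W_M\nu$, of the pushforwards of $X^M_\eta\,\tilde\times\,\tilde Y$.*

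*Proof.* Let $V$ be the unipotent radical of the standard parabolic with Levi factor $M$. Each orbit of $M(\mathcal K)^\circ V(\mathcal K)$ retracts onto a component of $Gr_M$, compatibly with the action of $M(\mathcal K)$. The part of $Y$ in its generic orbit retracts onto some $Gr_M^{\lambda}$. Convolution is birational on $Gr_M^\nu\,\tilde\times\,Gr_M^\lambda$. So a general point of $Z$ determines the first factor, and $Gr_M^\nu\,\tilde\times\,Y\to Z$ is birational.

The fixed points of $Z$ are the sums of fixed points of the two factors. This gives the polytope, and (MV1) then shows that $Z$ is an MV cycle.

Let $\mathcal A$ and $\mathcal Y$ be the families of the two factors. The group $I_\epsilon\cap M[t]$ preserves $\mathcal Y_\epsilon$ for $\epsilon\ne0$. It also does so for $\epsilon=0$, since an element $k(t)$ extends to the family $k(t-\epsilon)$. Thus $\mathcal A\,\tilde\times\,\mathcal Y$ is defined, and it is locally isomorphic to $\mathcal A\times_{\mathbb A^1}\mathcal Y$. It maps properly and birationally onto $\mathcal Z$. Push forward the divisor of $\epsilon$ and apply Zhu's theorem. ∎

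Now work in $PGL_3$, and write coweights as triples modulo $(1,1,1)$. For the word $(1,2,1)$, the cycles $Gr^\lambda$ have the Lusztig data of the form $(k,l,k)$. Convolving with a rank one Levi subgroup increases the first or the last entry by an arbitrary amount. So, up to translation and the diagram automorphism, every MV cycle is
$$Z=Gr_M^\nu*Gr^\lambda,\qquad \nu=a\omega_1^\vee,$$
where $M$ has simple root $\alpha_1$.

If $a=0$, Zhu's theorem gives the $1$, $3$ or $6$ components $X_\eta$, $\eta\in W\lambda$. For $a\ge1$ and $\eta\in W\lambda$, put
$$\nu^+=\nu,\qquad \nu^-=s_1\nu,\qquad C_\eta^\pm=X^M_{\nu^\pm}*X_\eta.$$
The following result completes Theorem 1.3.

**Theorem 6.2.** *For $a\geq1$, the components of $\tilde Z$ are*

- *the varieties $C_\eta^-$ with $\eta_1\le\eta_2$;*
- *the varieties $C_\eta^+$, except when $\eta_1<\eta_3<\eta_2$.*

*They are distinct and have multiplicity one. Their number is $2$, $5$ or $8$ according as $\lambda$ is zero, nonzero singular, or regular. The polytope of $C^\pm_\eta$ is*
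$$\operatorname{conv}\{xyp:\ x\le t^{\nu^\pm},\ y\le t^\eta\},$$
*where the two Bruhat orders are those of $M$ and $G$.*

*Proof.* The formula for the polytope lists the images of the fixed points of the twisted product.

**Dimensions.** The affine Weyl group of $M$ has simple reflections $r_1=s_1$ and $r_0=s_0s_2s_0$. Let $P_1$ and $P_0$ be the corresponding parahoric subgroups. Up to a translation of length zero, $C_\eta^\pm$ is obtained from $X_\eta$ by sweeping $a$ times, alternately with these two groups. The first sweep uses $P_0$ for the sign $+$ and $P_1$ for the sign $-$.

A sweep either leaves the variety unchanged or raises its dimension by one. No nonempty projective subvariety is stable under both groups, since together they generate nontrivial translations. Hence every sweep after the first raises the dimension. So $C_\eta^\pm$ is a component exactly when the first sweep does.

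The stabilizer of $X_\eta$ is the parahoric generated by the left descents of $t^\eta$. These are $s_1$ if $\eta_1>\eta_2$, then $s_2$ if $\eta_2>\eta_3$, and $s_0$ if $\eta_3>\eta_1$. This gives the stated list.

**Distinctness.** The varieties $C^+_\eta$ are $P_1$-stable and the varieties $C^-_\eta$ are $P_0$-stable. So the two signs never give the same component.

The variety $C^-_\eta$ with $\eta_1\le\eta_2$, or $C_\eta^+$ with $\eta_1\ge\eta_2$, contains the extremal point $t^{\nu^\pm+\eta}$. These components are distinct by Theorem 1.2(a).

Each remaining $C_\eta^+$ has $\eta_1<\eta_2$, so it is a union of lines of type $1$. It cannot contain $t^{\nu+\eta'}$ with $\eta'_1\ge\eta'_2$, because $\nu+\eta'+s_1p\notin P+p$. There are at most two such $\eta$, and two occur only for regular $\lambda$. The right descent sets are then $\{s_1,s_2\}$ and $\{s_1,s_0\}$. The two components differ, because a finite-dimensional variety cannot be a union of lines of each of the three types.

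**Multiplicities.** The components through extremal points have multiplicity one by Theorem 1.1. For the others, we show that each sweep is birational.

Exactly one of $s_0,s_2$ is a left descent of $t^\eta$. Call it $s$, and call the other $s'$. The root subgroup that performs the first sweep is the $s$-conjugate of the one for $s'$. So this sweep is a translate of the birational sweep of the Schubert variety $X_\eta$ by $s'$.

In a later step, the variety $C$ being swept is stable under one of $P_0,P_1$, and we sweep it by the other. Retract the generic part of $C$ to a copy of a component of $Fl_M$, as in Proposition 6.1. The image is a Schubert variety that is stable under the first group, and hence not under the second. Its sweep is birational. By equivariance of the retraction, so is the sweep of $C$. ∎

For $a=1$ and $\lambda$ minuscule, this recovers the count of five components in the main example of [Z].

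### 6.2 Reduced subwords

We now prove Theorem 1.4. Take $Z=Z(a)$ for a reduced word of $w_0$, and put $m_k=M_k-M_{k^-}$. Below, implied constants depend only on the word.

By (3.4), $m_k=a_k+O(a_{k-1})$. For large $R$, the $m_k$ are therefore positive and the ratios $m_k/m_{k-1}$ are as large as we wish. Then (3.3) gives $\Omega=\{\deg y_k=m_k\}$. By Lemma 3.2,
$$Z_{w_0}=\{y\in u\mathbb C[u]^\ell:\ \deg y_k\le m_k\}.$$
A closed $T$-stable subset of $Z$ contains $L_0$ exactly when it meets this chart. So we must find the components of $\tilde Z$ over $Z_{w_0}$.

On $Z_{w_0}\times\mathbb A^1$, replace the top coefficient of $y_k$ by the coordinate $c_k=\epsilon^{m_k}y_k|_{t=\epsilon}$. By (2.1), the family over this chart is the product of an affine space with the closure $\Gamma$ of the graph of
$$(c,\epsilon)\longmapsto g_\ell(\epsilon^{-m_1}c_1,\dots,\epsilon^{-m_\ell}c_\ell)B.$$
Here we have dropped the constant left factor $\dot w_0^{-1}$.

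For $J\subset\{1,\dots,\ell\}$, let $\delta(J)$ be the Demazure product of the corresponding subword. We claim that, as a set,
$$\Gamma_0=\bigcup_J\ \{c:c_k=0\text{ for }k\in J\}\times\overline{B\delta(J)B}/B.\tag{6.1}$$

The points of $\Gamma_0$ are the limits along bounded Puiseux series $c(\epsilon)$. Along such a series, write $g_{k-1}=\kappa b$, where $\kappa$ has a limit in $G$ and $b\in B$. The entries of $b^{\pm1}$ have poles of order $O(m_{k-1})$. With $i=i_k$, it follows that
$$g_kB=\kappa\,x_i(A\epsilon^{-m_k}c_k+A')\dot s_iB,$$
where $A$, $A^{-1}$, $A'$ and $A'/A$ all have poles of order less than $m_k$.

The limit of $g_kB$ always lies on the line of type $i$ through the limit of $g_{k-1}B$. If $c_k(0)\ne0$, the argument of $x_i$ tends to infinity, and the two limits agree. This proves that $\Gamma_0$ is contained in the right side of (6.1).

Conversely, for any $s\in\mathbb C$ we may choose $c_k=\epsilon^{m_k}(s-A')/A$. Then $c_k(0)=0$, and the limit of $g_kB$ is any prescribed other point of that line. Make such choices successively for $k\in J$, and take nonzero constants $c_k$ for $k\notin J$. This yields a dense subset of the term $J$, which proves (6.1).

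The term $J$ is irreducible of dimension $\ell-|J|+\ell(\delta(J))$. This equals $\ell$ exactly when the subword is reduced. Since $\Gamma_0$ has pure dimension $\ell$, these terms are its components. Their first factors show that they are distinct. ∎

## References

[A] J. Anderson, *A polytope calculus for semisimple groups*, Duke Math. J. 116 (2003).

[B] P. Baumann, *On Mirković–Vilonen polytopes*, arXiv:2401.10340.

[BZ] A. Berenstein and A. Zelevinsky, *Total positivity in Schubert varieties*, Comment. Math. Helv. 72 (1997).

[Br] M. Brion, *Rational smoothness and fixed points of torus actions*, Transform. Groups 4 (1999).

[F] E. Feigin, *Global positroid varieties*, arXiv:2509.07476.

[G] D. Gaitsgory, *Construction of central elements in the affine Hecke algebra via nearby cycles*, Invent. Math. 144 (2001).

[HR] T. Haines and T. Richarz, *The test function conjecture for parahoric local models*, J. Amer. Math. Soc. 34 (2021).

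[K] J. Kamnitzer, *Mirković–Vilonen cycles and polytopes*, Ann. of Math. 171 (2010).

[MV] I. Mirković and K. Vilonen, *Geometric Langlands duality and representations of algebraic groups over commutative rings*, Ann. of Math. 166 (2007).

[S] R. Stanley, *Some Schubert shenanigans*, arXiv:1704.00851.

[Y] C. Yuen, *Multiplicity of jet schemes of monomial schemes*, arXiv:math/0607638.

[Z] Q. Zhou, *Convex polytopes for the central degeneration of the affine Grassmannian*, Adv. Math. 348 (2019); arXiv:1604.08641.

[Zh] X. Zhu, *On the coherence conjecture of Pappas and Rapoport*, Ann. of Math. 180 (2014).
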